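# The Capacity of Weakly-Private Information Retrieval under Maximal Leakage and Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user retrieves one of $K$ messages from $N$ replicated servers and tolerates bounded leakage about which one. We determine the minimum download cost for all $N,K\ge2$, both under maximal leakage and under $(\varepsilon,\delta)$-differential privacy. The lower bounds hold for arbitrary, possibly nonlinear, schemes. The maximal-leakage result extends to $T\le N/2$ colluding servers. Under mutual information, we determine the optimal leakage exactly for $K=2$, exactly for all $K$ when answers are short, and in general up to an additive term that vanishes as $K\to\infty$ for fixed $N$.

## 1. The problem and the results

### Model

Each of $N\ge2$ servers stores independent uniform $L$-bit messages $W_1,\dots,W_K$, where $K\ge2$. To retrieve $W_k$, the user draws queries $(Q_1,\dots,Q_N)$ from a finitely supported law $\mathbb P_k$, independently of the messages. Server $n$ returns a string $A_n$ of $\ell_n(Q_n)$ bits, determined by $Q_n$ and the messages. The user must recover $W_k$ without error.

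Let the requested index $\theta$ be uniform on $[K]$. The *cost* of a scheme is
$$D=\mathbb E\,d,\qquad d=\frac1L\sum_n\ell_n(Q_n).$$
The *capacity* is the reciprocal of the least cost, over all $L$ and all schemes meeting the privacy constraint. Our optimal schemes have the same expected cost for every $k$, so using the worst $k$ changes nothing.

There are three standard privacy measures. Logarithms are to base 2.

- **Maximal leakage** to a set $G$ of servers is $\mathcal L_G=\log\sum_q\max_k\mathbb P_k(Q_G=q)$.
- **$(\varepsilon,\delta)$-privacy** requires $\mathbb P_k(Q_n\in E)\le e^\varepsilon\,\mathbb P_{k'}(Q_n\in E)+\delta$ for all $n,k,k',E$. The case $\delta=0$ is called *leaky PIR*.
- **Mutual-information leakage** is $J=\sum_nI(\theta;Q_n)$.

Throughout,
$$M=N-1,\qquad c_r=\sum_{j=1}^{K-1}r^{-j},\qquad x_+=\max(x,0),\qquad x_-=(-x)_+ .$$

### Previous results

Sun and Jafar [2] showed that perfect privacy against any $T<N$ colluding servers costs exactly $1+c_{N/T}$. The weakly-private capacity is known for a single server [4]. For several servers, the best results I know are the following.

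*Maximal leakage and mutual information.* The best schemes are due to Qian, Zhou, Tian and Liu [6]. They were extended to unequally trusted servers in [7]. Schemes for colluding servers appear in [8]. Optimality is known within particular families of schemes [7, 9]. Lin et al. [5] proved converses under a restriction on the query and answer alphabets. Under that restriction they settled $N=K=2$ for maximal leakage, and for mutual information when only one server may leak. An exact result exists for a different, "converse-induced" metric [10].

*Leaky PIR.* Samy et al. [11] proved the lower bound, and Zhao, Huang, Tian and Sprintson [12] the upper bound, in
$$1+\sum_{j=1}^{K-1}(Ne^\varepsilon)^{-j}\ \le\ D^*\ \le\ 1+\frac{1-\tau^{K-1}}{M},\qquad \tau=\frac{e^\varepsilon}{e^\varepsilon+M}.$$
For $N=2$, $\varepsilon=1$ and large $K$, these bounds are about $1.23$ and $2$.

### New results

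**Theorem 1 (maximal leakage).**

(a) Subject to $\mathcal L_{\{n\}}\le\rho_n$ for each $n$, where $\rho_n\ge0$, the least cost is
$$D^*=1+c_N\Big(1-\frac{\sum_n(2^{\rho_n}-1)}{K-1}\Big)_+ .$$

(b) Let $N\ge2T$. Subject to $\mathcal L_G\le\rho$ for all $|G|=T$, where $\rho\ge0$, the least cost is
$$D^*=1+c_{N/T}\Big(1-\frac NT\cdot\frac{2^\rho-1}{K-1}\Big)_+ .$$

**Theorem 2 (differential privacy).** For $\varepsilon,\delta\ge0$, the least cost of an $(\varepsilon,\delta)$-private scheme is
$$D^*=1+\frac{(1-N\delta)_+}{N-1}\left[1-\Big(\frac{e^\varepsilon}{e^\varepsilon+N-1}\Big)^{K-1}\right].$$

The new content of these theorems is the converses. They show that the known tradeoffs of [6, 7, 8] for maximal leakage (with $N\ge2T$), and of [12] for leaky PIR, are optimal among all schemes. In particular, for fixed $N$, $\delta=0$ and fixed $D\in(1,N/M)$, the least possible $\varepsilon$ is $\ln K+O(1)$. The previous lower bound on $\varepsilon$ stayed bounded as $K\to\infty$.

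Let $J^*(D)$ be the infimum of $J$ over schemes of cost at most $D$. For $1\le t<K$ define
$$\Phi_t(x,y)=x\log\frac{Kx}{t(x+y)}+y\log\frac{Ky}{(K-t)(x+y)},$$
where terms with coefficient zero are zero.

**Theorem 3 (mutual information).** Let $D=1+(1-\gamma)c_N$ with $0\le\gamma\le1$.

(a) For all $N$ and $K$,
$$0\le\gamma\log K-J^*(D)\le\min\big\{\log(eN),\ N\log(1+10K^{-1/8})\big\}.$$

(b) For $K=2$ and all $N$,
$$J^*(D)=\min\big\{\Phi_1(x_1,x_2)+\Phi_1(Mx_3,x_4)\big\},$$
over probability vectors $(x_1,\dots,x_4)$ with $1+x_2+x_4/M\le D$. For $N\ge3$ and all sufficiently small $D-1>0$, this is strictly better than the schemes of [6, 7].

(c) For all $N$ and $K$, among schemes whose answers each have at most $L/M$ bits, the least leakage at cost at most $D$ is the minimum of
$$\Lambda(p)=\sum_{t=1}^{K-1}\Phi_t(Mp_{t-1},p_t)$$
over probability vectors $(p_0,\dots,p_{K-1})$ with $p_0\ge N-MD$.

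For two servers, the condition in (c) says only that no answer is longer than a message.

### Method

Our method resembles the work of Ye, Naim and El Rouayheb on single-server ON-OFF privacy [1]. They replace an arbitrary coded query by the set of messages that it makes decodable. The server can compute this set, so the set inherits the privacy constraint. The problem then becomes one about random sets, which they organize in layers by size.

With several servers, a single answer need not decode any message. We record how much of the answer remains unknown given each set of messages. From the layers of this profile the server computes a guess, a test or a random set, and we apply the privacy constraint to that object.

We also use the basic entropy inequality of Sun and Jafar, subset averaging as in Han's inequality, and two standard polymatroid operations: truncation and Edmonds' greedy vector.

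## 2. Preliminaries

### Profiles

Write $S+k$ for $S\cup\{k\}$. Hold the queries fixed, so that only the messages are random. For $G\subseteq[N]$ and $S\subseteq[K]$, put
$$h_G(S)=\frac1LH(A_G\mid W_S),\qquad f_G(S)=\min\{h_G(S),1\}.$$
These functions depend only on the queries sent to $G$. We write $h_n,f_n$ when $G=\{n\}$. Note that $\sum_nh_n(\emptyset)\le d$. A query tuple is *valid for $k$* if it has positive probability under $\mathbb P_k$.

**Lemma 4.**

(i) Each $h=h_G$ is nonincreasing and vanishes at $[K]$. For $k\notin S$, the drop $h(S)-h(S+k)$ lies in $[0,1]$ and is nondecreasing in $S$. The same holds for $f_G$.

(ii) If the tuple is valid for $k$ and $k\notin S$, then $h_{[N]}(S)=1+h_{[N]}(S+k)$. Consequently, for every server $m$,
$$\sum_nh_n(S)\ge1+h_m(S+k).\tag{1}$$

*Proof.* The answers are functions of the messages, so $h([K])=0$. By independence of the messages, the drop of $h$ equals $I(A_G,W_S;W_k)/L$. This lies in $[0,1]$ and is nondecreasing in $S$. The drop of $f_G$ equals
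$$\min\{h(S)-h(S+k),\ (1-h(S+k))_+\},$$
and both entries are nondecreasing in $S$. This proves (i).

For (ii), the answers together determine $W_k$, so the drop of $h_{[N]}$ is 1. Subadditivity and monotonicity of entropy give (1). ∎

In particular, $D\ge1$ always.

### Two known schemes

**Time-sharing [6, 7, 8].** With probability $\pi_n$, ask server $n$ for $W_k$ and send the others a null query. With the remaining probability, run the perfectly $T$-private scheme of [2]. Then
$$D=1+c_{N/T}\Big(1-\sum_n\pi_n\Big),\qquad 2^{\mathcal L_G}=1+(K-1)\sum_{n\in G}\pi_n\quad(|G|=T).\tag{2}$$
For $T=1$ we also have $J=\sum_n\pi_n\log K$.

**The layered scheme [3, 6, 12].** Split each message into blocks $W_i[1],\dots,W_i[M]$ and set $W_i[0]=0$. A query is a vector $q\in\{0,\dots,M\}^K$. Its answer is $\bigoplus_iW_i[q_i]$, or the empty string if $q=0$.

To retrieve $W_k$, draw $w$ from a distribution $p$ on $\{0,\dots,K-1\}$. Choose $(q_i)_{i\ne k}$ uniformly among vectors of Hamming weight $w$. Send the $N$ possible completions to the servers in uniformly random order. Subtracting the answer with $q_k=0$ from the others recovers $W_k$. We have
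$$D=(N-p_0)/M,\qquad J=\Lambda(p).\tag{3}$$
To see the second formula, note that the expected number of weight-$t$ queries is $Mp_{t-1}$ with $q_\theta\ne0$ and $p_t$ with $q_\theta=0$. Given a query, the posterior of $\theta$ is constant on its support and constant off its support.

## 3. Maximal leakage: proof of Theorem 1

Achievability follows from (2). We prove both converses together, with $T=1$ for part (a). Put $r=N/T\ge2$ and $c=c_r$. Let $\mathbb E_G$ denote the average over $T$-sets of servers.

For a truncated profile $f$ and an index $k$, define two families of averages:

- $a_j$ is the average of $f(S)$ over $j$-sets avoiding $k$, for $0\le j<K$.
- $b_j$ is the average of $f(S)$ over $j$-sets containing $k$, for $1\le j\le K$.

The *score* of $k$ is
$$s(f,k)=\frac1c\sum_{j=1}^{K-1}r^{-j}(a_j-b_j).\tag{4}$$

The first lemma shows that the scores define a randomized guess of $\theta$.

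**Lemma 5.** We have $\sum_ks(f,k)=0$, and $s(f,k)\ge-1/(K-1)$ for every $k$.

*Proof.* Averaged over $k$, both $a_j$ and $b_j$ equal the mean of $f$ over all $j$-sets. This gives the first claim.

Fix $k$ and put $\Delta_j=a_{j-1}-a_j$ for $1\le j<K$. This is the mean drop of $f$ when a random element is added to a random $(j-1)$-set, all within $[K]\setminus\{k\}$. By Lemma 4(i), $\Delta_j$ is nondecreasing in $j$. Also $\sum_j\Delta_j\le f(\emptyset)\le1$.

Monotonicity gives $b_j\le a_{j-1}$, so $a_j-b_j\ge-\Delta_j$. Since $r^{-j}$ decreases, Chebyshev's sum inequality yields
$$-c\,s(f,k)\le\sum_jr^{-j}\Delta_j\le\frac{c}{K-1}\sum_j\Delta_j\le\frac c{K-1}.\qquad∎$$

Lemma 5 needs the truncation $f\le1$, which can destroy (1). The next lemma bounds the loss by the amount truncated.

**Lemma 6.** Fix a tuple valid for $k$, and let $\chi=\mathbb E_G(h_G(\emptyset)-1)_+$. For every $S\not\ni k$,
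$$\mathbb E_G\big[rf_G(S)-f_G(S+k)\big]\ge1-(r-1)\chi .$$

*Proof.* Let $v=\min\{1,h_{[N]}(S+k)\}$. The numbers $H(A_n\mid A_1,\dots,A_{n-1},W_S)/L$ sum to $h_{[N]}(S)\ge1+v$. Scale them down to numbers $\xi_n\ge0$ with sum $1+v$, and write $\xi(G)=\sum_{n\in G}\xi_n$. By the chain rule, and because conditioning reduces entropy, $h_G(S)\ge\xi(G)$.

Define
$$\begin{aligned}\psi(u)&=r\min(u,1)+(r-1)(u-1)_+-\min(u,v)\\&=ru-v+(v-u)_+-(u-1)_+ .\end{aligned}$$
Its slopes are $r-1$ or $r$, so it is increasing. We have $f_G(S+k)\le\min\{h_G(S),v\}$ and $h_G(S)\le h_G(\emptyset)$. Therefore
$$\mathbb E_G[rf_G(S)-f_G(S+k)]+(r-1)\chi\ \ge\ \mathbb E_G\psi(h_G(S))\ \ge\ \mathbb E_G\psi(\xi(G)).$$
Since $r\,\mathbb E_G\xi(G)=1+v$, the last expression equals
$$1+\mathbb E_G(v-\xi(G))_+-\mathbb E_G(\xi(G)-1)_+ .\tag{5}$$

As $N\ge2T$, we can choose a uniform $T$-set $G'$ disjoint from $G$. Then $\xi(G)-1\le v-\xi(G')$, and $G'$ has the same law as $G$. So (5) is at least 1. ∎

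**Completing the proof.** Average Lemma 6 over $j$-sets $S\not\ni k$, multiply by $r^{-j-1}$, and sum over $0\le j<K$. Because $b_K=0$,
$$\sum_{j=0}^{K-1}r^{-j-1}(ra_j-b_{j+1})=f(\emptyset)+c\,s(f,k).$$
The weights sum to $(1+c)/r\le1/(r-1)$. Hence
$$\mathbb E_G[f_G(\emptyset)+c\,s(f_G,k)]\ge\frac{1+c}r-\chi.$$
Moreover, $\mathbb E_Gf_G(\emptyset)+\chi=\mathbb E_Gh_G(\emptyset)\le d/r$. Thus every tuple valid for $k$ satisfies
$$r\,\mathbb E_G\,s(f_G,k)\ge1-\frac{d-1}{c}.\tag{6}$$

By Lemma 5, $\phi(k\mid q_G)=[1+(K-1)s(f_G,k)]/K$ is a probability distribution on $[K]$. It depends only on $q_G$. Therefore
$$2^{\mathcal L_G}\ge\sum_{q_G}\sum_k\phi(k\mid q_G)\,\mathbb P_k(Q_G=q_G)=1+(K-1)\,\mathbb E\,s(f_G,\theta).$$
Averaging over $G$ and applying (6) gives
$$\frac r{K-1}\,\mathbb E_G\big(2^{\mathcal L_G}-1\big)\ge1-\frac{D-1}c.\tag{7}$$
Together with $D\ge1$, this proves both parts of Theorem 1. ∎

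## 4. Differential privacy: proof of Theorem 2

**Converse.** We apply privacy to the drops of the profile, whereas [11] applies it to the entropies themselves.

If $u$ is a $[0,1]$-valued function of $Q_n$, integrating the privacy condition over its level sets gives $\mathbb E_ku\le e^\varepsilon\mathbb E_{k'}u+\delta$. By Lemma 4(i), we may take $u=h_n(S)-h_n(S+k)$. Put $F_k(S)=\sum_n\mathbb E_kh_n(S)$. For $k\notin S$ and any $k'$,
$$F_k(S)-F_k(S+k)\le e^\varepsilon\big[F_{k'}(S)-F_{k'}(S+k)\big]+N\delta.$$
Summing (1) over $m$ gives $NF_k(S)\ge N+F_k(S+k)$. Eliminating $F_k(S+k)$, we obtain
$$MF_k(S)+e^\varepsilon F_{k'}(S)\ge N-N\delta+e^\varepsilon F_{k'}(S+k).\tag{8}$$

Let $1+z_j$ be the average of $F_k(S)$ over pairs with $|S|=j$ and $k\notin S$. Then $z_0\le D-1$, and $z_{K-1}\ge0$ by (1). For $0\le j\le K-2$, average (8) over $j$-sets $S$ and distinct $k,k'\notin S$. This gives
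$$(M+e^\varepsilon)z_j\ge1-N\delta+e^\varepsilon z_{j+1},$$
or equivalently
$$z_j\ge(1-\tau)\frac{1-N\delta}M+\tau z_{j+1}.$$
Iterating yields $z_0\ge(1-N\delta)(1-\tau^{K-1})/M$. Together with $D\ge1$, this is the claimed bound.

**Achievability.** As in [12], use the layered scheme with independent coordinates $q_i$ for $i\ne k$. Each is zero with probability $\tau$ and otherwise uniform on $[M]$. The probability that a given server receives $q$ is proportional to
$$\exp\big(\varepsilon\,|\{i\ne k:q_i=0\}|\big),$$
with a constant independent of $k$. Changing $k$ changes the count by at most one. So the scheme is $(\varepsilon,0)$-private, and by (3) it costs $1+(1-\tau^{K-1})/M$.

With probability $\min(1,N\delta)$, replace this scheme by a direct download from a uniformly random server. Each server receives a direct request with probability at most $\delta$. The null queries sent to the others do not depend on $k$. The mixture is therefore $(\varepsilon,\delta)$-private and has the stated cost. ∎

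## 5. Mutual information: proof of Theorem 3

We use the following form of Gibbs' inequality. For any observation $Z$ and function $y$,
$$\frac1K\sum_k2^{y(z,k)}\le C\ \text{ for all }z\quad\Longrightarrow\quad I(\theta;Z)\ge\mathbb E\,y(Z,\theta)-\log C.\tag{9}$$
Let $H_b$ denote binary entropy. In this section $T=1$ and $c=c_N<1/M$.

### Part (a)

Time-sharing gives $J^*(D)\le\gamma\log K$.

**The bound $\log(eN)$.** Server $n$ can guess $\theta$ with probability $2^{\mathcal L_{\{n\}}}/K$. By (7), these probabilities sum to at least $\gamma$. Let the servers abstain at random so that their success probabilities $\gamma_n$ sum to exactly $\gamma$.

A guess independent of $\theta$ succeeds with probability at most $1/K$. Data processing for relative entropy therefore gives $I(\theta;Q_n)\ge\gamma_n\log K-H_b(\gamma_n)$. Finally,
$$\sum_nH_b(\gamma_n)\le NH_b(1/N)\le\log(eN).$$

**The vanishing bound.** Say that a query *exposes* $j$ if $f(\emptyset)-f(\{j\})\ge3/4$. By Lemma 4(i) and $f\le1$, it exposes at most one index.

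If a query exposes no index, then $s(f,k)\le7/8$ for every $k$. Indeed, (4) is a weighted average of numbers at most 1. Its first term has weight at least $1/2$ and is less than $3/4$. Also, Lemma 5 gives $\sum_ks(f,k)_+\le1$ for every query.

Define a set $R$ from the query. If $h(\emptyset)>3$, let $R=\emptyset$. Otherwise let
$$R=\{k:\ h(\{j\})-h(\{j,k\})\ge3/4\text{ for some }j\ne k\}.$$
Then $|R|\le8$. To see this, add the indices in uniformly random order. Each $k\in R$ follows its witness $j$ with probability $1/2$, so its expected drop is at least $3/8$. The drops sum to $h(\emptyset)\le3$.

Assign numbers $u(k)$ to the query as follows.

1. If it exposes no index, set $u(k)=s(f,k)_+$.
2. If it exposes $j$, set $u(j)=1$ and $u(k)=-1/8$ for $k\ne j$.
3. In either case, replace $u(k)$ by $\max\{u(k),1/2\}$ for $k\in R$.

By convexity, $K^x\le1+\frac87xK^{7/8}$ for $0\le x\le7/8$. Hence in both cases
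$$\sum_kK^{u(k)}\le K+\tfrac87K^{7/8}+8\sqrt K\le K(1+10K^{-1/8}).\tag{10}$$

We claim that every tuple valid for $k$ satisfies
$$\sum_nu_n(k)\ge1-(d-1)/c.\tag{11}$$
If no query exposes an index other than $k$, then $u_n(k)\ge s(f_n,k)$ for all $n$, and (6) gives (11).

Otherwise, some server $m$ has a query exposing $j\ne k$. Then $h_m(\{j\})\le1/4$ and
$$h_m(\{k\})\ge f_m(\{k\})-f_m(\{j,k\})\ge3/4.$$
So $d\ge7/4$ by (1). The left side of (11) is at least $-N/8$, and the right side is at most $1-M(d-1)$. This proves (11) when $N\ge3$ or $d>3$.

Suppose $N=2$ and $d\le3$, and let $m'$ be the other server. Inequality (1) with $S=\{j\}$ gives $h_{m'}(\{j\})-h_{m'}(\{j,k\})\ge3/4$. Thus $k$ lies in the set $R$ of server $m'$. The left side of (11) is then at least $1/2-1/8$, and the right side is at most $1/4$. This proves the claim.

Apply (9) with $y=u\log K$ at each server. By (10) and (11),
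$$J\ge\gamma\log K-N\log(1+10K^{-1/8}).\qquad∎$$

### Part (b)

Here $K=2$. The function $\Phi=\Phi_1$ is symmetric, nonnegative, homogeneous and subadditive, and $\Phi(x,x)=0$. For any observation $Z$,
$$I(\theta;Z)=\sum_z\Phi\big(\mathbb P(Z=z,\theta=1),\ \mathbb P(Z=z,\theta=2)\big).\tag{12}$$
Let $\bar k$ be the index other than $k$.

**Achievability.** Use the following patterns with probabilities $x_1,\dots,x_4$, assigning the servers at random.

1. Download $W_k$ from one server.
2. Download $W_{\bar k}$ from one server and $W_1\oplus W_2$ from another.
3. Run the layered scheme with $w=0$.
4. Run the layered scheme with $w=1$.

The cost is $1+x_2+x_4/M$. By (12), requests for one whole message contribute $\Phi(x_1,x_2)$ to $J$. Requests for one block contribute $\Phi(Mx_3,x_4)$. Every other query is equally likely under both indices.

**Converse.** For a tuple valid for $k$, put
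$$\omega_n=h_n(\{\bar k\})-h_n(\{k\}),\qquad \sigma=\sum_nh_n(\emptyset)-1,\qquad X=\sum_n(\omega_n)_- .$$
By (1), $\sum_nh_n(\{\bar k\})\ge1$ and $h_n(\{k\})\le\sigma$. Since $h_n(\emptyset)\ge h_n(\{\bar k\})+(\omega_n)_-$, we get $\sigma\ge X$. We also get $\sum_n\omega_n\ge1-N\sigma$. It follows that
$$\sum_n(\omega_n)_++\sum_n\min\{1,M(\omega_n)_-\}+N(\sigma-X)\ge1.\tag{13}$$
Indeed, (13) is immediate if some minimum equals 1. Otherwise it is a rearrangement of $\sum_n\omega_n\ge1-N\sigma$.

Server $n$ can compute $|\omega_n|\in[0,1]$ and an index $j$ minimizing $h_n(\{j\})$. Let it output $(j,\text{long})$ with probability $\alpha$, $(j,\text{short})$ with probability $\beta$, and a blank otherwise, where
$$\alpha+\beta/M=|\omega_n|,\qquad \alpha+\beta=\min\{1,M|\omega_n|\}.$$
Such probabilities exist. If $|\omega_n|\le1/M$, take $\alpha=0$. Otherwise write $|\omega_n|$ as a convex combination of $1$ and $1/M$.

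Call an output correct if $j=\theta$. Let $x_1,x_2$ be the expected numbers of correct and incorrect long outputs. Let $Mx_3,x_4$ be the corresponding numbers of short outputs. Put $\zeta=N\,\mathbb E(\sigma-X)\ge0$. Then (13) and the definitions give
$$x_1+x_2+x_3+x_4+\zeta\ge1,\qquad x_2+x_4/M+\zeta/N=\mathbb E\sigma\le D-1.$$
Data processing, (12) and subadditivity give $J\ge\Phi(x_1,x_2)+\Phi(Mx_3,x_4)$.

Add $\zeta/N$ to $x_3$ and $M\zeta/N$ to $x_4$. This adds equal amounts to the two arguments of the second $\Phi$, so its value does not increase. Now scale $x$ down to have sum 1. The result is feasible and has objective value at most $J$.

**Strict improvement.** Let $N\ge3$ and $D=1+\eta$. The vector $(1-\eta,\eta,0,0)$ gives $J=1-H_b(\eta)$.

The schemes of [6, 7] use only direct downloads and queries of the layered scheme. They never produce an incorrect long output, so the converse assigns them a vector with $x_2=0$ and $x_4\le M\eta$. Gibbs' inequality gives
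$$\Phi(Mx_3,x_4)\ge x_3+x_4\log(2-2^{1/M}).$$
Since $\Phi(x_1,0)=x_1$, their leakage is at least $1-O_N(\eta)$. This exceeds $1-H_b(\eta)$ for small $\eta>0$. ∎

### Part (c)

Achievability is (3). For the converse we attach a random set to each query, in direct analogy with [1].

**Dual form.** For $\pi\in(0,1)^{K-1}$ put
$$\alpha_t=\log\frac{K\pi_t}t,\qquad\beta_t=\log\frac{K(1-\pi_t)}{K-t}\qquad(1\le t<K),$$
and $\alpha_0=\alpha_K=\beta_0=0$. Then $\Lambda(p)=\sup_\pi\sum_wp_w(M\alpha_{w+1}+\beta_w)$.

Introduce a multiplier $\lambda\ge0$ for the constraint on $p_0$. The Lagrangian is affine in $p$, which ranges over a simplex, and is continuous and concave in $(\pi,\lambda)$. By Sion's minimax theorem, the minimum in (c) equals
$$\sup_{\pi,\lambda}\big[v+\lambda(N-MD)\big],\qquad v=\min_{0\le w<K}\big(M\alpha_{w+1}+\beta_w-\lambda\mathbf 1_{w=0}\big).$$
We have $v\le0$, because the scheme of Section 4 with $\varepsilon=0$ has $\Lambda(p)=0$. Fix $\pi$ and $\lambda$. It suffices to prove $J\ge v+\lambda(N-MD)$.

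**The random set.** Put $g_n=1-Mh_n$. This function is nondecreasing, and $g_n([K])=1$. It is nonnegative by the assumption on answer lengths. For a tuple valid for $k$, (1) becomes
$$g_m(S+k)\ge\sum_ng_n(S)\qquad(k\notin S).\tag{14}$$

Call the law of a random set $Y\subseteq[K]$ *admissible for $g$* if $\mathbb P(Y\subseteq S)\le g(S)$ for all $S$, with equality at $S=\emptyset$. Admissible laws form a compact set, which contains a law supported on $\{\emptyset,[K]\}$. For each query to server $n$, fix an admissible law $\nu_n$ maximizing $\mathbb E\,\alpha_{|Y|}$. Let the server draw $Y_n\sim\nu_n$.

Set $y(Y,k)=\alpha_{|Y|}$ if $k\in Y$, and $y(Y,k)=\beta_{|Y|}$ otherwise. Then $\sum_k2^{y(Y,k)}=K$. By data processing and (9),
$$J\ge\sum_n\mathbb E\,y(Y_n,\theta).\tag{15}$$

**An exchange argument.** Fix a tuple valid for $k$. By (14) with $S=[K]\setminus\{k\}$,
$$\mu:=\sum_n\sum_{Y\not\ni k}\nu_n(Y)\le1.$$
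For a server $m$, define a competing law $\nu'$ in three steps.

1. Keep the mass $\nu_m(Y)$ on each $Y\not\ni k$.
2. For each such $Y$, put mass $\sum_{n\ne m}\nu_n(Y)$ on $Y+k$.
3. Add the remaining mass $1-\mu$ to $[K]$.

This law is admissible for $g_m$. The constraints for sets avoiding $k$ are unchanged. For $k\notin S$ and $S+k\ne[K]$, the mass on subsets of $S+k$ is
$$\sum_n\sum_{Y\subseteq S}\nu_n(Y)\le\sum_ng_n(S)\le g_m(S+k).$$
Optimality of $\nu_m$, together with $\alpha_K=0$, therefore gives
$$\sum_{Y\ni k}\nu_m(Y)\alpha_{|Y|}\ge\sum_{n\ne m}\sum_{Y\not\ni k}\nu_n(Y)\alpha_{|Y|+1}.$$
Summing over $m$ and adding the $\beta$ terms, we obtain
$$\begin{aligned}\sum_n\sum_Y\nu_n(Y)\,y(Y,k)&\ge\sum_n\sum_{Y\not\ni k}\nu_n(Y)\big(M\alpha_{|Y|+1}+\beta_{|Y|}\big)\\&\ge v\mu+\lambda\sum_ng_n(\emptyset)\\&\ge v+\lambda(N-Md).\end{aligned}$$
Taking expectations and using (15) completes the proof. ∎

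## 6. Remarks

**Vanishing error.** Theorems 1 and 2 remain true if the error probability $P_e$ only tends to zero as $L\to\infty$. For a fixed tuple and request $k$, let $\eta=H(W_k\mid A_{[N]})/L$. Fano's inequality gives $\mathbb E\eta\le P_e+1/L$, and Lemma 4(ii) becomes $h_{[N]}(S)\ge1-\eta+h_{[N]}(S+k)$.

In Section 4, this replaces $\delta$ by $\delta+\mathbb E\eta$ in the recursion and gives $z_{K-1}\ge-\mathbb E\eta$. In Lemma 6, add $\eta$ to one of the chain-rule terms before scaling. Since $\psi$ is $r$-Lipschitz, the conclusion loses at most $r\eta$. All these losses vanish in the limit.

**What remains open.** For $K\ge3$ and unrestricted answer lengths, Theorem 3 determines $J^*$ only up to the gap in part (a). Theorem 1(b) does not cover $T>N/2$. Some restriction on $T/N$ is necessary, since [9] gives schemes that beat time-sharing when this ratio is large.
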